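\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}

\title{\'Etale endomorphisms of complements of ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

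\begin{abstract}
Let $D$ be a smooth ample divisor on a projective manifold $X$ of dimension $N\geq 3$. Miyanishi's generalized Jacobian conjecture predicts that every \'etale endomorphism of $X\setminus D$ is proper. We prove that every such endomorphism is an automorphism when:
(1) $X$ is Fano with $h^{N-1,1}(X)\neq 0$, its anticanonical ring is generated in degree one, and $D\in|-K_X|$ is very general;
(2) $K_D$ is nef and big, and no divisor of $D$ is swept out by $K_D$-trivial rational curves.
We also show that a counterexample with $D$ anticanonical of Picard number one forces $D$ to contain a uniruled divisor. The conjecture for an arbitrary smooth anticanonical divisor is not settled here.
\end{abstract}

\subjclass[2020]{14R15, 14J45, 14C30, 14E05}
\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\C$.

Let $f\colon U\to U$ be an \'etale endomorphism of a smooth variety. If $U$ is a curve, then $f$ permutes the punctures and is therefore proper. The \emph{generalized Jacobian conjecture} for $U$, which goes back to Miyanishi \cite{M85}, asserts that $f$ is always proper. For affine space it is the classical Jacobian conjecture.

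By Iitaka \cite[Chapter 11]{I82}, the conjecture holds when $U$ is of log general type. Gurjar and Miyanishi \cite{GM99} proved it for several classes of $\Q$-homology planes. On the negative side, Dubouloz and Palka \cite{DP18} found counterexamples among $\Q$-homology planes, and Alp\"oge recently found one on $\C^3$; see \cite{G26} and \cite[Appendix A]{vD26}. These surfaces and $\C^3$ have negative log Kodaira dimension. We consider the simplest affine varieties lying between the two extremes.

\begin{question}\label{ques}
Let $X$ be a smooth projective variety of dimension $N\geq 3$, and $D$ a smooth ample divisor with $K_D$ nef. Is every \'etale endomorphism of $X\setminus D$ an automorphism?
\end{question}

For $N=2$ the answer is negative, whatever the genus of $D$; see Example \ref{ex:surface}.

Suppose first that $D\in|-K_X|$, so that $X$ is Fano. Up to a scalar, $U=X\setminus D$ carries a unique nonzero $N$-form $\omega$ with a simple pole along $D$. Its \emph{periods} are its integrals over a basis of $H_N(U,\Q)$.

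\begin{theorem}\label{thm:periods}
Let $X$ be a Fano manifold of dimension $N\geq 3$ with $h^{N-1,1}(X)\neq 0$, and let $D\in|-K_X|$ be smooth. Suppose the periods of $\omega$ are linearly independent over $\overline{\Q}$. Then every \'etale endomorphism of $X\setminus D$ is an automorphism.
\end{theorem}

\begin{corollary}\label{cor:very general}
Let $X$ be a Fano manifold of dimension $N\geq 3$ with $h^{N-1,1}(X)\neq 0$, whose anticanonical ring is generated in degree one. Then Question \ref{ques} has a positive answer for a very general $D\in|-K_X|$.
\end{corollary}

This applies to every Fano threefold with $b_3\neq 0$ and $-K_X$ very ample, because its anticanonical embedding is projectively normal (cf.~\cite{IP99}). Examples include the prime Fano threefolds of genus $6$ to $10$.

Our second criterion is geometric, and puts no condition on the cohomology of $X$.

\begin{definition}\label{def:special}
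A prime divisor $T$ on $D$ is \emph{special} if a general point of $T$ lies on a rational curve $C\subseteq D$ with $K_D\cdot C=0$.
\end{definition}

If $D$ is not uniruled, then its rational curves lie in countably many uniruled proper subvarieties, so a special divisor is uniruled.

\begin{theorem}\label{thm:no special}
In the setting of Question \ref{ques}, suppose that $D$ has no special divisor and that one of the following holds.
\begin{enumerate}
\item $D$ is of general type.
\item $D\in|-K_X|$ and the Picard number $\rho(D)$ equals $1$.
\end{enumerate}
Then every \'etale endomorphism of $X\setminus D$ is an automorphism.
\end{theorem}

\begin{corollary}\label{cor:ample}
Let $N\geq 3$.
\begin{enumerate}
\item Question \ref{ques} has a positive answer whenever $K_D$ is ample.
\item Let $D\subset\PP^N$ be a smooth hypersurface of degree $N+1$, with $N\geq 4$. If $\PP^N\setminus D$ has a non-invertible \'etale endomorphism, then $D$ contains a uniruled divisor.
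\end{enumerate}
\end{corollary}

\begin{remark}\mbox{}
\begin{enumerate}
\item Theorem \ref{thm:no special} (1) is not contained in Iitaka's theorem. For instance, it applies to a general divisor of bidegree $(2,b)$ in $\PP^1\times\PP^{N-1}$ with $b>N$, whose complement has log Kodaira dimension $N-1$.
\item Our results fall short of a full answer to Question \ref{ques}. They say nothing about quartic surfaces in $\PP^3$. Also, the absence of uniruled divisors, needed in Theorem \ref{thm:no special} (2), is a hypothesis which we do not verify in any example. For a very general quintic threefold it would follow from Clemens' conjecture on the finiteness of rational curves of each degree.
\end{enumerate}
\end{remark}

Both proofs begin with the fact that $D$ is totally invariant, and that a non-invertible endomorphism ramifies along it. For Theorem \ref{thm:periods}, the ramification gives $\omega$ a larger eigenvalue than the Hodge--Riemann relations allow on $H^{N-1,1}(X)$. For Theorem \ref{thm:no special}, the two pullbacks of $D$ to a resolution of the graph agree along the boundary, and the Hodge index theorem makes them agree everywhere.

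Section \ref{sec:prelim} collects the basic facts on the boundary. Theorem \ref{thm:periods} and Corollary \ref{cor:very general} are proved in Section \ref{sec:periods}. After describing the fibers of the graph in Section \ref{sec:fibers}, we prove Theorem \ref{thm:no special} and Corollary \ref{cor:ample} in Section \ref{sec:index}. Section \ref{sec:surfaces} contains the example in dimension two.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}\label{conv}
The following notation is fixed until the end of Section \ref{sec:index}.
\begin{enumerate}
\item $X$ is a smooth projective variety of dimension $N\geq 3$, and $D$ is a smooth ample divisor with $K_D$ nef. In particular, $D$ is irreducible and not uniruled.
\item $U=X\setminus D$, and $f\colon U\to U$ is an \'etale endomorphism of degree $d$.
\item $\pi\colon Y\to X$ is a birational morphism from a smooth projective variety such that $\varphi:=f\circ\pi\colon Y\to X$ is a morphism. We choose $\pi$ to be an isomorphism over $U$ and over the generic point of $D$, with the strict transform $\widetilde D$ of $D$ smooth. Note that $\varphi^{-1}(D)\subseteq\pi^{-1}(D)$.
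\item $A=\pi^*D$ and $H=\varphi^*D$. Both are semiample and big.
\item The symbol $\equiv$ denotes numerical equivalence.
\end{enumerate}
\end{convention}

\subsection{Total invariance of the boundary}

\begin{lemma}\label{lem:invariance}\mbox{}
\begin{enumerate}
\item $\widetilde D$ is the only prime divisor of $Y$ which $\varphi$ maps onto $D$. Thus $f$ induces a dominant rational map $g\colon D\dashrightarrow D$. If $m=\deg g$ and $n$ is the coefficient of $\widetilde D$ in $H$, then $d=mn$.
\item If $n=1$, then $f$ is an automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\varphi$ is surjective, some prime divisor $P$ maps onto $D$, and every such $P$ lies in $\pi^{-1}(D)$. If $P\neq\widetilde D$, then $P$ is exceptional over the smooth variety $X$, hence ruled by Abhyankar's theorem \cite[VI.1.2]{K96}. This would make $D$ uniruled. The equality $d=mn$ is the degree formula over the generic point of $D$.

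(2) If $n=1$, then $\ord_D(f^*u)=\ord_D(u)$ for all $u\in\OO(U)$. So $f^*$ maps each finite-dimensional space $H^0(X,kD)$ injectively, hence bijectively, to itself. These spaces exhaust $\OO(U)$, and $U$ is affine.
\end{proof}

\subsection{The log canonical fibration}

Logarithmic pluricanonical forms pull back under morphisms \cite[Chapter 11]{I82}. Hence $f^*$ is a linear automorphism of $H^0(X,r(K_X+D))$ for every $r\geq 1$.

\begin{lemma}\label{lem:K-trivial}
The divisor $K_X+D$ is semiample. If $C\subset Y$ is a curve contracted by $\pi$, then $(K_X+D)\cdot\varphi_*C=0$.
\end{lemma}

\begin{proof}
Suppose $K_X+D$ is not nef. By the cone theorem it is negative on a $K_X$-negative extremal ray $R$, with contraction $c\colon X\to X_1$. Every curve $C'$ in $R$ satisfies $-K_X\cdot C'>D\cdot C'\geq 1$, so $R$ has length $\ell(R)\geq 2$. Since $K_D$ is nef, $c$ is finite on $D$. Since $D$ is ample, the fibers of $c$ then have dimension at most one.

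The Ionescu--Wi\'sniewski inequality \cite[Theorem 1.1]{W91} says that
\[
\dim\operatorname{Exc}(c)+\dim F\geq N+\ell(R)-1
\]
for a nontrivial fiber $F$. So $c$ is of fiber type. Its general fiber is a smooth rational curve of anticanonical degree $2$, which must meet $D$ once. Thus $D\to X_1$ is finite and birational, hence an isomorphism, and $\rho(D)=\rho(X)-1$. This contradicts the Lefschetz hyperplane theorem.

Therefore $K_X+D$ is nef, and it is semiample by the basepoint-free theorem \cite[Theorem 3.3]{KM98}. Let $\Phi$ be the morphism to projective space given by a free system $|r(K_X+D)|$. The action of $f^*$ gives a projective transformation $\sigma$ with $\Phi\circ\varphi=\sigma\circ\Phi\circ\pi$. So $\Phi\circ\varphi$ contracts $C$.
\end{proof}

\section{Periods of the volume form; Proofs of Theorem \ref{thm:periods} and Corollary \ref{cor:very general}}\label{sec:periods}

In this section, $X$ is Fano and $D\in|-K_X|$. The space $H^0(X,K_X+D)$ is spanned by $\omega$, so $f^*\omega=\lambda\omega$ for some $\lambda\in\C^*$.

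\begin{lemma}\label{lem:multiplier}
We have $|\lambda|^2=nd$.
\end{lemma}

\begin{proof}
The residue $\theta$ of $\omega$ is a nonzero holomorphic $(N-1)$-form on $D$. Taking residues at the generic point of $D$ gives $\lambda\theta=n\,g^*\theta$. Since $\int_D g^*\theta\wedge\overline{g^*\theta}=m\int_D\theta\wedge\overline\theta$, we get $|\lambda|^2=n^2m=nd$.
\end{proof}

For the next estimate we use that the cohomology of $X$ is an orthogonal summand in that of a blow-up, as in Clemens--Griffiths \cite{CG72}.

\begin{proposition}\label{prop:eigenvalue}\mbox{}
\begin{enumerate}
\item The restriction map $H^{N-1,1}(X)\to H^N(U,\C)$ is injective.
\item If $0\neq\alpha\in H^{N-1,1}(X)$ and $f^*(\alpha|_U)=\mu\,\alpha|_U$, then $|\mu|^2\leq d$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $X$ is Fano and $N\geq 3$, we have $H^{N-2,0}(X)=0$. The same vanishing holds on $D$ by the Lefschetz theorem, and on $Y$ by birational invariance.

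(1) The kernel of $H^N(X,\C)\to H^N(U,\C)$ is the image of the Gysin map from $H^{N-2}(D,\C)$, which has bidegree $(1,1)$. Its part of type $(N-1,1)$ is the image of $H^{N-2,0}(D)=0$.

(2) The class $\pi_*\varphi^*\alpha-\mu\alpha$ has type $(N-1,1)$ and vanishes on $U$. So $\pi_*\varphi^*\alpha=\mu\alpha$ by (1).

Since $H^{N-2,0}(Y)=0$, every class in $H^{N-1,1}(Y)$ is primitive for any K\"ahler class. By the Hodge--Riemann relations, there is a constant $\varepsilon_N$ of modulus one such that
\[
\langle\beta,\beta'\rangle=\varepsilon_N\int\beta\wedge\overline{\beta'}
\]
is positive definite on both $H^{N-1,1}(Y)$ and $H^{N-1,1}(X)$. The projection formula gives
\[
\|\pi^*\alpha\|^2=\|\alpha\|^2,\qquad
\|\varphi^*\alpha\|^2=d\,\|\alpha\|^2,\qquad
\langle\varphi^*\alpha,\pi^*\alpha\rangle=\mu\,\|\alpha\|^2 .
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periods}]
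By Proposition \ref{prop:eigenvalue} (1), $H^N(U,\C)\neq 0$. The assumption on the periods says that $[\omega]$ lies in no proper subspace of $H^N(U,\C)$ defined over $\overline\Q$. In particular $[\omega]\neq 0$.

Thus $\lambda$ is an eigenvalue of the rational endomorphism $f^*$ of $H^N(U,\Q)$. The subspace $\ker(f^*-\lambda)$ is defined over $\overline\Q$ and contains $[\omega]$, so it is all of $H^N(U,\C)$. Applying Proposition \ref{prop:eigenvalue} (2) to any nonzero $\alpha\in H^{N-1,1}(X)$, we obtain $|\lambda|^2\leq d$. Then $n=1$ by Lemma \ref{lem:multiplier}, and $f$ is an automorphism by Lemma \ref{lem:invariance} (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:very general}]
Let $B\subset H^0(X,-K_X)$ be the set of sections $s$ with smooth zero divisor $D_s$. It is open and nonempty, as $-K_X$ is very ample. Put $U_s=X\setminus D_s$ and $\omega_s=1/s$.

Fix $s_0\in B$ and a small ball $B_0\subset B$ around it, over which the $U_s$ form a topologically trivial family. For $0\neq\gamma\in H_N(U_{s_0},\overline\Q)$, consider the holomorphic function $P_\gamma(s)=\int_\gamma\omega_s$ on $B_0$. Its derivative at $s_0$ in the directions $s_1,\dots,s_k$ is
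\[
(-1)^k\,k!\int_\gamma\frac{s_1\cdots s_k}{s_0^k}\,\omega_{s_0}.
\]
By the assumption on the anticanonical ring, the functions $s_1\cdots s_k/s_0^k$ span $\OO(U_{s_0})$. As $U_{s_0}$ is affine and $\omega_{s_0}$ has no zeros, Grothendieck's theorem \cite{G66} shows that every class in $H^N(U_{s_0},\C)$ is represented by $u\,\omega_{s_0}$ for some $u\in\OO(U_{s_0})$. Hence $P_\gamma$ is not identically zero.

There are only countably many $\gamma$. So Theorem \ref{thm:periods} applies to all $s\in B_0$ outside a set of measure zero.

Finally, let $k_0\subset\C$ be a countable algebraically closed field of definition of $X$. The conclusion holds for some $s$ which is generic over $k_0$. It is invariant under $\operatorname{Aut}(\C/k_0)$, so it holds for every such $s$. These $s$ form the complement of a countable union of proper Zariski closed subsets.
\end{proof}

\section{Fibers of the graph over the boundary}\label{sec:fibers}

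In this section and the next, we assume the hypotheses of Theorem \ref{thm:no special}. We are free to replace $f$ by an iterate, since $f$ is an automorphism as soon as one of its iterates is.

\begin{lemma}\label{lem:g}
After iteration of $f$, the map $g$ is an automorphism of $D$ with $g^*(D|_D)\equiv D|_D$.
\end{lemma}

\begin{proof}
If $D$ is of general type, then its dominant rational self-maps form a finite group, so an iterate of $g$ is the identity.

Suppose $D\in|-K_X|$ and $\rho(D)=1$. The Fano manifold $X$ is simply connected, and so is $D$ by the Lefschetz theorem. Since $K_D\sim 0$ and $h^0(K_{\widetilde D})=1$, the morphisms $\pi|_{\widetilde D}$ and $\varphi|_{\widetilde D}$ to $D$ have the same ramification divisor. Its components are the exceptional divisors of $\pi|_{\widetilde D}$, which are ruled. As $D$ has no special divisor, $\varphi|_{\widetilde D}$ contracts all of them.

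Hence the finite part of the Stein factorization of $\varphi|_{\widetilde D}$ is \'etale in codimension one. It is then \'etale by purity, and thus an isomorphism. So $\pi|_{\widetilde D}$ and $\varphi|_{\widetilde D}$ are birational with the same exceptional divisors, and $g$ is an isomorphism in codimension one. Since $\rho(D)=1$, the map $g^*$ fixes the ample generator of the group of divisors modulo numerical equivalence. Therefore $g$ is an automorphism with the required property.
\end{proof}

From now on $g$ is as in Lemma \ref{lem:g}, so that $\varphi=g\circ\pi$ on $\widetilde D$. We extend this identity to other components of $\varphi^{-1}(D)$, looking first at the fibers of $\pi$.

\begin{lemma}\label{lem:source fiber}
Let $\Gamma$ be a prime divisor on $D$, and $x\in\Gamma$ a general point. Then
\[
\varphi\bigl(\pi^{-1}(x)\cap\varphi^{-1}(D)\bigr)=\{g(x)\}.
\]
\end{lemma}

\begin{proof}
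Put $\Lambda_x=\pi^{-1}(x)\cap\varphi^{-1}(D)$.

\textbf{Step 1.} The set $\Lambda_x$ is connected, and its image contains $g(x)$.

A general point $x\in\Gamma$ lies on a surface $S\subset X$ cut out by $N-2$ general very ample divisors. By Bertini's theorem, $S$, $\widetilde S=\pi^{-1}(S)$ and $C=S\cap D$ are smooth and irreducible. So each fiber of $\widetilde S\to S$ is a point or a connected union of rational curves. The strict transform $\widetilde C$ of $C$ meets each fiber over $C$ in exactly one point. Let $\widetilde x\in\widetilde C$ be the point over $x$.

The effective divisor $H|_{\widetilde S}$ is nef and big, so its support is connected. This support contains $\widetilde C$ and lies in $\pi^{-1}(C)$. A connected component of $\Lambda_x$ which missed $\widetilde x$ would be a connected component of the support, disjoint from $\widetilde C$. Hence $\Lambda_x$ is connected. Also $\varphi(\widetilde x)=g(x)$.

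\textbf{Step 2.} The image of $\Lambda_x$ is a point.

Otherwise, by Step 1, it contains a rational curve of $D$ through $g(x)$. This curve is the image of a $\pi$-contracted curve, so it is $K_D$-trivial by Lemma \ref{lem:K-trivial} and adjunction. The set of $x\in\Gamma$ with $\dim\varphi(\Lambda_x)>0$ is constructible. If it were dense, the prime divisor $g(\Gamma)$ would be special.
\end{proof}

\begin{proposition}\label{prop:compatible}
Let $F$ be a component of $\varphi^{-1}(D)$ with $\dim\varphi(F)\geq N-2$. Then $\varphi=g\circ\pi$ on $F$. In particular, $A|_F\equiv H|_F$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:invariance}, we may assume that $T=\varphi(F)$ is a prime divisor on $D$. Put $\Gamma=g^{-1}(T)$. Let $t\in T$ be general, $x=g^{-1}(t)$, and $E$ a connected component of $\varphi^{-1}(t)$. It suffices to show that $\pi(E)=\{x\}$.

Let $Y\to\overline Y\to X$ be the Stein factorization of $\varphi$. The preimage of $D$ in $\overline Y$ has pure codimension one, and each of its components maps onto $D$. By Lemma \ref{lem:invariance}, this preimage is the image of $\widetilde D$. Thus $E$ meets $\widetilde D$, and $x\in\pi(E)$.

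The closed set $\Sigma=\pi(\varphi^{-1}(T))\subseteq D$ contains $\Gamma$ and $\pi(E)$. It is not all of $D$, because $\pi$ is an isomorphism over the generic point of $D$. Since $x$ is general in $\Gamma$, it has an open neighborhood $\Sigma_0$ in $\Sigma$ consisting of points of $\Gamma$ at which Lemma \ref{lem:source fiber} holds.

If $x'\in\pi(E)\cap\Sigma_0$, that lemma gives $g(x')=t$, so $x'=x$. Hence $x$ is an isolated point of the connected set $\pi(E)$, and $\pi(E)=\{x\}$.
\end{proof}

\section{The Hodge index theorem; Proofs of Theorem \ref{thm:no special} and Corollary \ref{cor:ample}}\label{sec:index}

We need the following form of the Grothendieck--Lefschetz theorem, due to Ravindra and Srinivas.

\begin{theorem}[{\cite[Theorem 1]{RS06}}]\label{thm:RS}
Let $V$ be a normal projective variety of dimension at least $3$, and $V'$ a general member of a basepoint-free ample linear system on $V$. Then the restriction map $\Cl(V)\to\Cl(V')$ is injective.
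\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:no special}]
Put $M=A-H$, and fix $k$ such that $kD$ is very ample. Let $Y_3\subseteq Y$ be cut out by $N-3$ general members of $\varphi^*|kD|$, and let $Y_2\subset Y_3$ be cut out by one more. Both are smooth and irreducible, and both meet $\pi^{-1}(U)$. So $A$ and $H$ remain nef and big on them.

\textbf{Step 1.} We show that $M|_{Y_2}\equiv 0$.

All intersection numbers in this step are taken on $Y_3$. Write $H|_{Y_3}=G_1+G_0$, where $G_1$ comes from the components $F$ of $\varphi^{-1}(D)$ with $\dim\varphi(F)\geq N-2$, and $G_0$ comes from the others. By Proposition \ref{prop:compatible}, $A\equiv H$ on every component of $G_1$. The set $\varphi(G_0)$ is finite, so $H\equiv 0$ on every component of $G_0$. Therefore
\[
A\cdot G_0^2=A\cdot G_0\cdot H-A\cdot G_0\cdot G_1=-H\cdot G_0\cdot G_1=0 .
\]
Let $S\subset Y_3$ be the smooth irreducible surface cut out by a general member of $\pi^*|kD|$. The divisor $G_0|_S$ has square zero and is orthogonal to the nef and big divisor $H|_S$. By the Hodge index theorem it is numerically trivial, so $A^2\cdot G_0=0$. It follows that
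\begin{align*}
M\cdot H^2&=M\cdot H\cdot G_1+M\cdot H\cdot G_0=0,\\
M^2\cdot H&=M^2\cdot G_1+A^2\cdot G_0=0 .
\end{align*}
The Hodge index theorem on $Y_2$ now gives $M|_{Y_2}\equiv 0$.

\textbf{Step 2.} We show that $M$ is numerically equivalent to a $\varphi$-exceptional $\Q$-divisor $G$.

By Kawamata--Viehweg vanishing, applied to each of the successive sections, $H^1(Y,\OO_Y)\to H^1(Y_2,\OO_{Y_2})$ is an isomorphism. So $\Pic^0(Y)\to\Pic^0(Y_2)$ is surjective. By Step 1, there are an integer $a>0$ and $P\in\Pic^0(Y)$ such that $aM+P$ is trivial on $Y_2$.

Let $\nu\colon Y\to\overline Y$ be the birational part of the Stein factorization of $\varphi$. The surface $\overline Y_2=\nu(Y_2)$ is a general complete intersection of members of a basepoint-free ample system. The morphism $\nu$ is an isomorphism over the complement of a closed set of codimension at least two, and this set meets $\overline Y_2$ in finitely many points. Hence $\nu_*(aM+P)$ restricts to zero in $\Cl(\overline Y_2)$. By repeated use of Theorem \ref{thm:RS}, it is zero in $\Cl(\overline Y)$. Thus $aM+P$ is linearly equivalent to a $\nu$-exceptional divisor.

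\textbf{Step 3.} We conclude.

The morphism $\varphi$ is \'etale on $\pi^{-1}(U)$ and does not contract $\widetilde D$. So $G$ is also $\pi$-exceptional. Since $G\equiv A-H$, the divisor $G$ is $\nu$-nef and $-G$ is $\pi$-nef. The negativity lemma \cite[Lemma 3.39]{KM98}, applied to $\nu$ and to $\pi$, gives $G\leq 0$ and $G\geq 0$. Hence $A\equiv H$, and
\[
d\,D^N=H^N=A^N=D^N .
\]
So $d=n=1$, and $f$ is an automorphism by Lemma \ref{lem:invariance} (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ample}]
If $K_D$ is ample, then $D$ is of general type and has no $K_D$-trivial curve. So (1) follows from Theorem \ref{thm:no special} (1). In (2), the Lefschetz theorem gives $\rho(D)=1$. By Theorem \ref{thm:no special} (2), $D$ has a special divisor, and this divisor is uniruled.
\end{proof}

\section{Failure for surfaces}\label{sec:surfaces}

The fiberwise power maps below are a standard construction. We include them to show that the assumption $N\geq 3$ is needed.

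\begin{example}\label{ex:surface}
Let $c\colon D\to\PP^1$ be a double cover, with $D$ a smooth curve of genus $h\geq 1$. Choose a nontrivial torsion line bundle $L$ on $D$, and an isomorphism $L^{\otimes n}\cong L$ with $n>1$. Let $X\to\PP^1$ be the bundle of lines in $c_*L$. The lines which do not generate their fiber as a module over $c_*\OO_D$ form a bisection isomorphic to $D$, of self-intersection $4h+4$.

A curve disjoint from this bisection would have negative self-intersection, so it would be a section of $X\to\PP^1$. Such a section would give an isomorphism between $L$ and a pullback from $\PP^1$, which does not exist. Hence $D$ is ample on $X$.

The complement $U=X\setminus D$ is a torsor under the smooth commutative group scheme $(c_*\mathbb{G}_m)/\mathbb{G}_m$ over $\PP^1$. Raising a generator to its $n$-th power defines an \'etale endomorphism of $U$. It has degree $n$ on the general fiber $\mathbb{G}_m$, and degree one on the fibers $\mathbb{G}_a$ over the branch points of $c$. Therefore it is not proper.
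\end{example}

\begin{thebibliography}{KM98}

\bibitem[CG72]{CG72}
C.~H. Clemens and P.~A. Griffiths, The intermediate Jacobian of the cubic threefold, Ann. of Math. (2) {\bf 95} (1972), 281--356.

\bibitem[DP18]{DP18}
A. Dubouloz and K. Palka, The Jacobian Conjecture fails for pseudo-planes, Adv. Math. {\bf 339} (2018), 248--284.

\bibitem[G26]{G26}
S. Gao, Counterexamples to the Jacobian conjecture in dimensions greater than two, arXiv:2608.00222.

\bibitem[G66]{G66}
A. Grothendieck, On the de Rham cohomology of algebraic varieties, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 29} (1966), 95--103.

\bibitem[GM99]{GM99}
R.~V. Gurjar and M. Miyanishi, On the Jacobian conjecture for $\Q$-homology planes, J. Reine Angew. Math. {\bf 516} (1999), 115--132.

\bibitem[I82]{I82}
S. Iitaka, {\it Algebraic geometry}, Graduate Texts in Mathematics, 76, Springer, New York--Berlin, 1982.

\bibitem[IP99]{IP99}
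V.~A. Iskovskikh and Yu.~G. Prokhorov, {\it Fano varieties}, Encyclopaedia Math. Sci., 47, Springer, Berlin, 1999.

\bibitem[K96]{K96}
J. Koll\'ar, {\it Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3), 32, Springer, Berlin, 1996.

\bibitem[KM98]{KM98}
J. Koll\'ar and S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, 134, Cambridge Univ. Press, Cambridge, 1998.

\bibitem[M85]{M85}
M. Miyanishi, \'Etale endomorphisms of algebraic varieties, Osaka J. Math. {\bf 22} (1985), 345--364.

\bibitem[RS06]{RS06}
G.~V. Ravindra and V. Srinivas, The Grothendieck--Lefschetz theorem for normal projective varieties, J. Algebraic Geom. {\bf 15} (2006), 563--590.

\bibitem[vD26]{vD26}
R. van Dobben de Bruyn, Divisors in projective bundles over the projective line whose complement is affine space, arXiv:2608.27341.

\bibitem[W91]{W91}
J.~A. Wi\'sniewski, On contractions of extremal rays of Fano manifolds, J. Reine Angew. Math. {\bf 417} (1991), 141--157.

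\end{thebibliography}

\end{document}
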